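\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\D}{{\mathcal D}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\we}{\wedge}
\newcommand{\di}{\partial}

\begin{document}
\title{Contact Path Geometries and the First Variation of Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ivey showed that a definite variational path geometry on a contact three-manifold determines a sub-Riemannian metric when an invariant $W_2$ vanishes, and that the paths are then geodesics exactly when a second invariant $G_1-2W_0$ vanishes. We give a short proof, which identifies $2(G_1-2W_0)$ as the first variation of length along a path. We also show that $W_2=0$ by itself characterizes the geodesics of a sub-Riemannian metric in a magnetic field.
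\end{abstract}
\maketitle

\section*{Introduction}
This note concerns the question of when a family of curves, tangent to a contact structure on a three-manifold, consists of geodesics for some sub-Riemannian metric. The discussion is local and all objects are smooth, so the curves may be thought of as the 1-jets of the solutions of a scalar fourth-order ODE.

Fels \cite{fels} determined when such an ODE is variational. Building on his structure equations, Ivey \cite{ivey} constructed a candidate metric and proved that the curves are its geodesics if and only if $G_1=2W_0$ (Theorem \ref{main} below). His proof, the only one I know of, passes to a four-dimensional quotient, corrects the arclength form so that it descends there, and applies the Griffiths formalism \cite{griffiths} on two auxiliary bundles. The resulting Pfaffian system is then matched with the given one. The argument also rests on Hsu's regularity test \cite{hsu} and on a set of refined structure equations.

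The proof given here varies the length of a path directly. It consists of one integration by parts and the two identities $d^2\theta_0=0$ and $d^2\sigma=0$, both written out below. The invariants and their normalizations are Ivey's, as is the use of $d^2\theta_0=0$ to differentiate $W_1$, but none of his results is assumed. Notation follows the arXiv version of \cite{ivey}.

\section{Geodesics and Contact Paths}
We first derive the geodesic equation in a form suited to moving frames, and then recall the families of curves to which it will be applied.

Let $M$ be a three-manifold with contact distribution $\D$, and let $g$ be a metric on $\D$. A {\it contact curve} is an immersed curve tangent to $\D$. It is a {\it geodesic} if the length $\ell$ of each short arc is stationary under compactly supported variations through contact curves.

\begin{prop}\label{firstvar}
Let $(\sigma,\theta_0,\theta_1)$ be a local coframe on $M$ with $\D=\ker\theta_0$ and $g=\sigma^2+\theta_1^2$ on $\D$. Let $\zeta(s)$ be a contact curve along which $\sigma(\zeta')=1$, $\theta_1(\zeta')=0$ and
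$$\zeta'\hook d\theta_0=\theta_1,\qquad \zeta'\hook d\sigma=p_0\theta_0+p_1\theta_1 .$$
Then a compactly supported variation through contact curves, with variation field $V$, has
$$\delta\ell=\int (p_1'-p_0)\,\theta_0(V)\,ds,$$
and $\zeta$ is a geodesic if and only if $p_1'=p_0$.
\end{prop}
\begin{proof}
Let $\zeta_t$ be the variation, and put $u=\theta_0(V)$, $v=\theta_1(V)$. For any 1-form $\eta$,
\begin{equation}\label{cartan}
\di_t\big|_{t=0}\,\eta(\zeta_t')=\eta(V)'-d\eta(\zeta',V).
\end{equation}
Taking $\eta=\theta_0$ gives $v=u'$. The speed $\sqrt{\sigma(\zeta_t')^2+\theta_1(\zeta_t')^2}$ agrees with $\sigma(\zeta_t')$ to first order in $t$, so taking $\eta=\sigma$ gives
$$\delta\ell=-\int(p_0u+p_1u')\,ds=\int(p_1'-p_0)\,u\,ds.$$
Finally, $u$ is arbitrary on a short arc. Indeed, in suitable Darboux coordinates $\theta_0=f(dy-z\,dx)$ and the arc is $(x,y(x),y'(x))$; replacing $y$ by $y+t\varphi$ gives $u=f\varphi$.
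\end{proof}

\noindent{\it Remark.}
This equation is known. It expresses the vanishing of the geodesic curvature of Barilari and Kohli \cite{bk}, who trace it to Rumin. It holds if and only if $\zeta'\hook d(\sigma+h\theta_0)=0$ for some function $h$, necessarily $h=-p_1$ along $\zeta$. The latter is Hamilton's equation for the covector $\sigma+h\theta_0$, so our geodesics are the usual ones.

\begin{defn}\label{pathdef}
A {\em contact path geometry} on $M$ is a fibration $\rho:P\to M$ with connected fibres, together with a line field $L$ on $P$, having the following local form. There are coordinates $x,y_0,y_1,y_2,y_3$ in which $\rho$ is the projection to $(x,y_0,y_1)$, $\D=\ker(dy_0-y_1dx)$, and $L$ is spanned by
$$D=\di_x+y_1\di_{y_0}+y_2\di_{y_1}+y_3\di_{y_2}+F\di_{y_3}$$
for some function $F$. The integral curves of $L$ are the {\em paths}.
\end{defn}
\noindent
The paths thus correspond to solutions of $y''''=F$.\footnote{The definition in \cite{ivey} is intrinsic, and leads to these coordinates by the Goursat normal form. The proof of Theorem \ref{main} uses only the coframes of Theorem \ref{felsthm}, so either definition may be adopted.}

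\section{Canonical Coframes and the Geodesic Condition}
The invariants are defined in terms of the following result, which we state in the notation of \cite{ivey}.

\begin{thm}[Fels \cite{fels}]\label{felsthm}
A contact path geometry determines a principal bundle $B_1$ of coframes $(\sigma,\theta_0,\theta_1,\theta_2,\theta_3)$ on $P$. For each of them, $\theta_0$ is a multiple of the pullback of a contact form, the fibres of $\rho$ are given by $\sigma=\theta_0=\theta_1=0$, and $L$ is given by $\theta_0=\dots=\theta_3=0$. The structure group is generated by the {\em scalings} $\sigma\mapsto a\sigma$, $\theta_i\mapsto a^{-i}b\,\theta_i$ with $ab\ne0$, and the {\em shears}, which fix $\sigma,\theta_0$ and send $\theta_1,\theta_2,\theta_3$ to
$$\theta_1+c\theta_0,\qquad \theta_2+\tfrac43c\theta_1+\tfrac23c^2\theta_0,\qquad
\theta_3+c\theta_2+\tfrac23c^2\theta_1+\tfrac29c^3\theta_0 .$$
There is a unique connection $(\alpha,\beta,\gamma)$ on $B_1$ such that
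\begin{equation}\label{structure}
\begin{aligned}
d\sigma&=\alpha\we\sigma+\theta_0\we\tau+\theta_1\we(T_4\theta_2+T_5\theta_3),\\
d\theta_0&=\beta\we\theta_0+\sigma\we\theta_1,\\
d\theta_1&=(\beta-\alpha)\we\theta_1+\gamma\we\theta_0+\sigma\we\theta_2,\\
d\theta_2&=(\beta-2\alpha)\we\theta_2+\tfrac43\gamma\we\theta_1+\sigma\we\theta_3,\\
d\theta_3&=(\beta-3\alpha)\we\theta_3+\gamma\we\theta_2+\sigma\we(I_0\theta_0+I_1\theta_1)\\
&\qquad+T_6\theta_0\we\theta_1+T_7\theta_0\we\theta_2+T_8\theta_1\we\theta_2,
\end{aligned}
\end{equation}
where $\tau=T_1\theta_1+T_2\theta_2+T_3\theta_3$. The equation $y''''=F$ is, up to a multiplier, the Euler--Lagrange equation of a nondegenerate second-order Lagrangian if and only if $I_1=T_5=0$. When this holds, $T_8=0$ and $3\alpha-2\beta$ is closed.
\end{thm}

The geometry is called {\it variational} if $I_1=T_5=0$, and {\it definite} if in addition $T_4<0$. We always work along a local section of $B_1$, with dual frame $(X,Y_0,Y_1,Y_2,Y_3)$. Thus $X$ spans $L$, while $Y_2,Y_3$ span the tangent spaces to the fibres. {\it The symbol $\equiv$ will always mean congruence modulo $\theta_0$.}

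\begin{prop}\label{identities}
Take a section of $B_1$, for a variational geometry, along which $T_4=-1$ and $3\alpha=2\beta$. Put $w=\beta-2\alpha$. Then
\begin{equation}\label{dw}
3\,dw\equiv\tau\we\theta_1-\sigma\we\gamma,
\end{equation}
and $w(X)=\frac56T_2$, $T_3=\frac35$, $w(Y_3)=0$.
\end{prop}
\begin{proof}
Since $\alpha=-2w$ and $\beta=-3w$, the first four structure equations read
\begin{equation}\label{reduced}
\begin{aligned}
d\sigma&=-2w\we\sigma+\theta_0\we\tau-\theta_1\we\theta_2,\\
d\theta_0&=-3w\we\theta_0+\sigma\we\theta_1,\\
d\theta_1&=-w\we\theta_1+\gamma\we\theta_0+\sigma\we\theta_2,\\
d\theta_2&=w\we\theta_2+\tfrac43\gamma\we\theta_1+\sigma\we\theta_3.
\end{aligned}
\end{equation}
In the derivative of the second equation, $w\we\sigma\we\theta_1$ occurs with coefficient $3-2-1=0$. What remains is
$$0=\theta_0\we(-3\,dw+\tau\we\theta_1-\sigma\we\gamma),$$
which is \eqref{dw}. Next we differentiate the three terms of $d\sigma$, using \eqref{dw} in the first:
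\begin{align*}
d(-2w\we\sigma)&\equiv\tfrac23\,\sigma\we\theta_1\we\tau-2w\we\theta_1\we\theta_2,\\
d(\theta_0\we\tau)&\equiv\sigma\we\theta_1\we\tau,\\
d(-\theta_1\we\theta_2)&\equiv-\sigma\we\theta_1\we\theta_3.
\end{align*}
Their sum is zero, so $\sigma\we\theta_1\we(\frac53\tau-\theta_3)\equiv 2w\we\theta_1\we\theta_2$. Comparing coefficients gives the three remaining assertions.
\end{proof}

\begin{defn}[\cite{ivey}]
A {\em canonical coframe} for a definite variational geometry is a section of $B_1$ along which $T_4=-1$, $3\alpha=2\beta$ and $T_2=0$. By Proposition \ref{identities}, we may then define functions $W_i$, $H$, $G_i$ by
$$w=W_0\theta_0+W_1\theta_1+W_2\theta_2,\qquad
\gamma=H\sigma-3(G_0\theta_0+G_1\theta_1+G_2\theta_2+G_3\theta_3).$$
\end{defn}

\noindent{\it Remark.}
Canonical coframes exist locally, and are unique up to constant scalings with $b=\pm a^2$. To see this, note that a scaling multiplies $T_4$ by $a^4b^{-2}$ and adds $d\log|a^3b^{-2}|$ to the closed form $3\alpha-2\beta$. So the first two conditions can be met, and they fix $a,b$ up to the stated freedom. A shear does not change $\alpha$, $\beta$, $T_3$ or $T_4$. By the $\theta_0\we\theta_2$ term of $d\sigma$, it replaces $T_2$ by $T_2-c(T_3+T_4)=T_2+\frac25c$. So the third condition determines $c$.

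\begin{prop}[\cite{ivey}]\label{metric}
For a canonical coframe, the quadratic form $g=\sigma^2+\theta_1^2$ on $\ker\theta_0$ descends to a metric on $\D$ if and only if $W_2=0$.
\end{prop}
\begin{proof}
If $Y$ is tangent to the fibres, \eqref{reduced} gives $\Lie_Y\theta_0\equiv0$ and
$$\Lie_Y\sigma\equiv-2w(Y)\sigma+\theta_2(Y)\theta_1,\qquad
\Lie_Y\theta_1\equiv-w(Y)\theta_1-\theta_2(Y)\sigma .$$
Hence $\Lie_Yg\equiv-2w(Y)(2\sigma^2+\theta_1^2)$, where $w(Y)=W_2\,\theta_2(Y)$.
\end{proof}

We can now prove Ivey's criterion, in a form that also applies to one path at a time.

\begin{thm}\label{main}
Fix a canonical coframe for a definite variational path geometry with $W_2=0$, and let $g$ be the metric of Proposition \ref{metric}. A path projects to a geodesic of $g$ if and only if $G_1=2W_0$ along it. In particular, all paths project to geodesics if and only if $G_1=2W_0$ on $P$.
\end{thm}
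\begin{proof}
Here $w=W_0\theta_0+W_1\theta_1$, so \eqref{reduced} gives
\begin{equation}\label{hooks}
X\hook d\theta_0=\theta_1,\qquad X\hook d\sigma=2W_0\theta_0+2W_1\theta_1,
\end{equation}
and also $dw\equiv(W_0\sigma+dW_1)\we\theta_1+W_1\sigma\we\theta_2$. The $\sigma\we\theta_1$ coefficient of \eqref{dw} is therefore
\begin{equation}\label{gone}
W_0+XW_1=G_1 .
\end{equation}
A short arc of a path projects to an embedded arc in $M$, so it lies in the image of a local section of $\rho$. Pull $\sigma,\theta_0,\theta_1$ back to $M$ by this section. By \eqref{hooks}, Proposition \ref{firstvar} applies with $p_0=2W_0$ and $p_1=2W_1$, and by \eqref{gone},
$$p_1'-p_0=2(XW_1-W_0)=2(G_1-2W_0).\qedhere$$
\end{proof}

\noindent{\it Remark.}
When $G_1=2W_0$, the paths make up an open set of geodesics. The covector that solves Hamilton's equation is
$$\lambda=\sigma-2W_1\theta_0 .$$
The $\theta_3\we\theta_1$ coefficient of \eqref{dw} gives $Y_3W_1=\frac15$, so that $\Lie_{Y_3}\lambda=-\theta_0$, while $\Lie_{Y_2}\lambda\equiv\theta_1$. Thus $\lambda$ is a local diffeomorphism from $P$ to the hypersurface in $T^*M$ of covectors having unit length on $\D$, and it takes paths to orbits of the geodesic flow.

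\section{Discussion}
Theorem \ref{main} concerns the particular metric $g$. In \cite{ivey}, other metrics are ruled out by computing the canonical coframe of a general sub-Riemannian structure. That computation can be avoided as well, by an argument which explains what $W_2=0$ means on its own. Nothing in this section is needed for the proof above.

Orient the paths. Given a metric $\hat g$ on $\D$ and a 1-form $A$ on $M$, call a contact curve a {\it magnetic geodesic} if it is stationary for $\ell_{\hat g}+\int A$. Such curves are studied in \cite{bbf}; see also \cite{randers}.

\begin{prop}\label{magnetic}
Locally, a contact path geometry is variational and definite with $W_2=0$ if and only if its paths project to magnetic geodesics for some pair $(\hat g,A)$. In that case $\hat g\equiv\sigma^2+\theta_1^2$ for some canonical coframe.
\end{prop}
\begin{proof}
We use Fels' two-form $\Omega=\theta_0\we\theta_3-\theta_1\we\theta_2$. For a variational geometry, \eqref{structure} gives
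\begin{equation}\label{domega}
d\Omega=(2\beta-3\alpha)\we\Omega .
\end{equation}

Suppose first that $W_2=0$ for a canonical coframe, and let $\lambda=\sigma-2W_1\theta_0$. By \eqref{reduced}, $d\lambda\equiv-\theta_1\we\theta_2$, so $\Omega-d\lambda=\theta_0\we\eta$ for some $\eta$. This form is closed, whence $\sigma\we\theta_1\we\eta\equiv0$ and $\eta$ is a combination of $\sigma,\theta_0,\theta_1$. A closed semibasic form descends to $M$, so locally $\Omega=d(\lambda+A)$ for a 1-form $A$ on $M$. Since $X\hook\Omega=0$, \eqref{cartan} shows that the paths are stationary for $\int(\lambda+A)$. Among contact curves $\int\lambda=\int\sigma$, which has the same first variation as $\ell_g$.

Conversely, suppose that the paths are magnetic geodesics. Take coordinates as in Definition \ref{pathdef}, with $x$ increasing along the paths. The functional becomes $\int\Lambda(x,y,y',y'')\,dx$ with $\Lambda_{y_2y_2}>0$, so the geometry is variational. The Poincar\'e--Cartan form
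$$\Theta=\Lambda\,dx+\Lambda_{y_2}(dy_1-y_2dx)+(\Lambda_{y_1}-D\Lambda_{y_2})(dy_0-y_1dx)$$
satisfies $X\hook d\Theta=0$, and $d\Theta$ is nowhere zero. Moreover, $\Theta-A$ restricts on $\D$ to $\hat g(e,\cdot)$, where $e$ is the unit tangent of the projected path.

As in \cite{fels}, $d\Theta$ is a multiple of $\Omega$; here is the argument. Write $d\Theta=\sum_{i<j}m_{ij}\theta_i\we\theta_j$, where $m_{23}=0$ because $\Theta$ is semibasic. For $i\le2$, $\Lie_X\theta_i$ equals $\theta_{i+1}$ plus a combination of $\theta_0,\dots,\theta_i$. So the $\theta_2\we\theta_3$ and $\theta_1\we\theta_3$ terms of $\Lie_Xd\Theta=0$ give, in turn, $m_{13}=0$ and $m_{12}=-m_{03}$. By \eqref{domega}, the Lie derivative of
$$d\Theta-m_{03}\Omega=\theta_0\we(m_{01}\theta_1+m_{02}\theta_2)$$
along $X$ is then a multiple of $\Omega$. Its $\theta_0\we\theta_3$ and $\theta_1\we\theta_2$ coefficients both equal $m_{02}$, so $m_{02}=0$. Its $\theta_0\we\theta_2$ coefficient now gives $m_{01}=0$.

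After a scaling we have $d\Theta=\Omega$, and then $3\alpha=2\beta$ by \eqref{domega}. Write
$$\Theta-A\equiv p\sigma+q\theta_1,\qquad \hat g\equiv(\Theta-A)^2+k\theta_1^2,\quad k>0 .$$
Put $Y=Y_2$ and $r=\alpha(Y)$. Then
$$\Lie_Y\sigma\equiv r\sigma-T_4\theta_1,\qquad \Lie_Y\theta_1\equiv\tfrac12r\theta_1-\sigma,\qquad
\Lie_Y(\Theta-A)=Y\hook\Omega=\theta_1 .$$
The last equation, together with $\Lie_Y\hat g\equiv0$, amounts to
\begin{align*}
Yp+rp&=q, & Yq+\tfrac12rq-pT_4&=1,\\
k&=p, & Yk+rk&=-2q.
\end{align*}
Hence $q=-2q$, so $q=0$, $T_4=-1/p<0$ and $\hat g\equiv p^2\sigma^2+p\theta_1^2$. The scaling with $a=p$, $b=p^{3/2}$ preserves $\Omega$, and makes $T_4=-1$ and $\hat g\equiv\sigma^2+\theta_1^2$. A shear now makes the coframe canonical, and $W_2=0$ by Proposition \ref{metric}.
\end{proof}

Taking $A=0$ and applying Theorem \ref{main}, we recover the full solution of the inverse problem given in \cite{ivey}.\footnote{For the uniqueness statement, see also Zelenko \cite{zelenko}.}

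\begin{cor}
The paths of a contact path geometry are locally geodesics of some sub-Riemannian metric if and only if the geometry is variational and definite, $W_2=0$ and $G_1=2W_0$. The metric is then unique up to a constant factor.
\end{cor}

Ivey deduced from an involutivity argument that there are geometries with $W_2=0$ whose paths are not geodesics, and asked for examples. Proposition \ref{magnetic} describes all the definite ones.

\begin{exam}
Let $\hat g=dx^2+dy_1^2$ and $A=y_0\,dx$, so that $\Lambda=\sqrt{1+(y'')^2}+y$. The magnetic geodesics satisfy
$$y''''=\frac{3y''(y''')^2}{1+(y'')^2}-\bigl(1+(y'')^2\bigr)^{3/2}.$$
This geometry has $W_2=0$, and its canonical metric is a constant multiple of $\hat g$. The geodesics of $\hat g$ satisfy the same equation without its last term, so none of the paths is a geodesic.
\end{exam}

\begin{thebibliography}{9}
\bibitem{randers} L. M. Alabdulsada, {\it Sub-Randers metrics}, arXiv:2606.21922.
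\bibitem{bbf} D. Barilari, T. Bossio, V. Franceschi, {\it Magnetic flows on 3D contact sub-Riemannian manifolds via the Rumin complex}, arXiv:2504.09274.
\bibitem{bk} D. Barilari, M. Kohli, {\it On sub-Riemannian geodesic curvature in dimension three}, arXiv:1910.13132.
\bibitem{fels} M. Fels, {\it The inverse problem of the calculus of variations for scalar fourth-order ordinary differential equations}, Trans. Amer. Math. Soc. {\bf 348} (1996), 5007--5029.
\bibitem{griffiths} P. Griffiths, {\it Exterior Differential Systems and the Calculus of Variations}, Birkh\"auser, 1983.
\bibitem{hsu} L. Hsu, {\it Calculus of variations via the Griffiths formalism}, J. Differential Geom. {\bf 36} (1992), 551--589.
\bibitem{ivey} T. Ivey, {\it An inverse problem from sub-Riemannian geometry}, Pacific J. Math. {\bf 208} (2003), 111--124; arXiv:math/0104157.
\bibitem{zelenko} I. Zelenko, {\it On geodesic equivalence of Riemannian metrics and sub-Riemannian metrics on distributions of corank 1}, arXiv:math/0406111.
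\end{thebibliography}
\end{document}
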